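\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thmA}{Theorem \ref{T:main}}
\newtheorem*{propB}{Proposition \ref{P:slope}}
\newtheorem*{corC}{Corollary \ref{C:series}}
\newtheorem*{thmD}{Theorem \ref{T:undecidable}}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\wind}{wind}
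\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Shrinking in genus one and genus two]{Shrinking of decomposition spaces: wrapping numbers in genus one and undecidability in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tree of nested handlebodies determines a decomposition of $S^3$. For solid tori, we extend the shrinking criterion of Kasprowski and Powell so that each torus may carry its own link. When finitely many links occur, we give the criterion a closed form involving only weighted wrapping and winding numbers. This yields the series test of Ancel and Starbird for arbitrary links, and an algorithm which decides whether a self-similar toroidal decomposition shrinks. For handlebodies of any fixed genus at least two, we prove that there is no such algorithm.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $x^+=\max\{x,0\}$. Inequalities between vectors are coordinatewise, and submanifolds are piecewise linear.

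A decomposition $\mcD$ of $S^3$ into compact sets is \emph{shrinkable} if the quotient map $\pi\colon S^3\to S^3/\mcD$ is a uniform limit of homeomorphisms. Our decompositions arise as follows. Let $V$ be a rooted tree in which each vertex $v$ has a finite nonempty set of children $v_1,\dots,v_n$. A \emph{defining tree} assigns to each $v$ a handlebody $H_v\subset S^3$, in such a way that the $H_{v_j}$ are disjoint and lie in the interior of $H_v$. Let $X_m$ be the union of the handlebodies of depth $m$. The elements of $\mcD$ are the components of $\bigcap_m X_m$ and the remaining points.

The tree is \emph{toroidal} if every $H_v$ is a solid torus. The cores of the $H_{v_j}$ then form a link $L^v\subset H_v$, and the tree has \emph{finite type} if the pairs $(H_v,L^v)$ fall into finitely many homeomorphism classes. A \emph{pattern of genus $g$} is a finite nonempty family of embeddings of a genus $g$ handlebody $H\subset S^3$ into its own interior, with disjoint images. Iterating a pattern gives a defining tree, whose decomposition is called \emph{pure}.

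Most earlier results concern a \emph{sequence} of links $L^1,L^2,\dots$, where every torus of depth $i-1$ contains the same link $L^i$. Bing~\cite{Bin52} shrank the pure decomposition of the Bing link. Sher~\cite{She67} and Armentrout~\cite{Arm70} studied $(n,m)$-links, which are closed chains of $n$ circles going $m$ times around the solid torus. Ancel and Starbird~\cite{AS89}, and also Wright~\cite{Wri89}, decided the question for sequences of Bing and Whitehead links by the divergence of a series. The most general criterion of this kind that we know is due to Kasprowski and Powell~\cite[Theorem~3.1]{KP14}; see also~\cite{KK21}. They attach to a link $L$ a \emph{disc replicating function} $D_L\colon\N_0\to\N_0$, and show that the decomposition of a sequence shrinks if and only if
\begin{equation}\label{E:KP}
\lim_{p\to\infty}(D_{L^{m+p}}\circ\dots\circ D_{L^m})(k)=0\quad\text{for all }k,m\in\N.
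\end{equation}
Each value of $D_L$ is a minimum over all positions of $L$. Kasprowski and Powell computed $D_L$ for $(n,m)$-links, and gave lower bounds for other links using Milnor invariants. They posed the challenge of extending their techniques to handlebodies.

We first extend \eqref{E:KP} to all toroidal trees (Theorem~\ref{T:recursion}). Our main theorem then solves the resulting recursion. Let $L=L_1\sqcup\dots\sqcup L_n$ be a link in a solid torus, and let $w_j$ be the absolute value of the winding number of $L_j$. For $\nu\in[0,\infty)^n$ put
\[
\wrap_L(\nu)=\min_P\sum_j\nu_j\,|P\cap L_j|,\qquad \wind_L(\nu)=\sum_j\nu_jw_j,
\]
where $P$ runs over the meridional discs transverse to $L$. For $\nu=(1,\dots,1)$ the first number is the wrapping number, or geometric index, of Schubert~\cite{Sch53}. Given $\mu\colon V\to[0,\infty)$, we write $\wrap_v(\mu)$ and $\wind_v(\mu)$ for these numbers with $L=L^v$ and $\nu_j=\mu(v_j)$.

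\begin{thmA}
The decomposition of a toroidal tree of finite type fails to be shrinkable if and only if there is a function $\mu\colon V\to[0,\infty)$, not identically zero, such that
\[
\mu(v)\le\wrap_v(\mu)\ \text{ for all }v\qquad\text{and}\qquad\sum_{v\in V}\big(\mu(v)-\wind_v(\mu)\big)^+<\infty.
\]
\end{thmA}

The links are arbitrary. If all winding numbers vanish, the second condition says that $\mu$ is summable. Without the finite type hypothesis, the functions $\wrap$ and $\wind$ do not determine whether $\mcD$ shrinks (Example~\ref{Ex:mazur}).

The proof determines every disc replicating function up to a bounded error. Put
\[
\lambda_L=\max\Big\{\wrap_L(\nu)\ \Big|\ \nu\ge0,\ \sum_j\nu_j=1\Big\},\qquad\omega_L=\max_jw_j .
\]
Let $h_L$ be three times the least number of tetrahedra in a triangulation of the solid torus which has $L$ in its $1$-skeleton.

\begin{propB}
The number $\lambda_L$ is rational and $\lambda_L\ge\omega_L$. If $\lambda_L=\omega_L$, then $D_L(k)=\lambda_Lk$. Otherwise
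\[
\lambda_L(k-h_L)\le D_L(k)\le\lceil\lambda_Lk\rceil-1\quad\text{for all }k\in\N.
\]
\end{propB}

For an $(n,m)$-link, $\lambda_L=2m/n$ and the upper bound is attained~\cite[Proposition~5.1]{KP14}. The series tests of \cite{AS89} and \cite[Corollary~5.2]{KP14} now have a counterpart for all links.

\begin{corC}
Let $\mcD$ come from a sequence of links with $\lambda_j:=\lambda_{L^j}>0$, and let $J=\{j\mid\lambda_j>\omega_{L^j}\}$. If only finitely many different links occur, then $\mcD$ shrinks if and only if
\[
\sum_{j\in J}\frac1{\lambda_1\cdots\lambda_j}=\infty .
\]
The pure decomposition of any link $L$ shrinks if and only if $\omega_L=0$ and $\lambda_L\le1$.
\end{corC}

The condition $\lambda_L\le1$ says that, for some $N\in\N$, there are $N$ meridional discs which together meet each component at most $N$ times. A link with $\lambda_L=0$ has $D_L=0$. Infinitely many such links in a sequence force shrinking, and finitely many can be removed with an initial segment.

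In Section~\ref{S:normal} we show that $\wrap_L$ is computable, so that shrinkability of pure decompositions of genus one is decidable. For handlebodies there is still a criterion in terms of interlacing discs (Theorem~\ref{T:resolve}). Our answer to the challenge of~\cite{KP14} is that neither this criterion nor any other can be made effective.

\begin{thmD}
For each $g\ge2$, no algorithm decides, given a pattern of genus $g$, whether its pure decomposition is shrinkable.
\end{thmD}

Interlacing discs go back to Bing and to~\cite{AS89,Wri89}, and were developed further in~\cite{KP14,GRW18}. Theorem~\ref{T:resolve} is close to the disjoint disc criterion of Starbird~\cite{Sta79}, and we claim little novelty for it. The main theorem rests on two classical tools. Dehn's cut and paste operation shows that intersection numbers of meridional discs can be averaged. Kneser's counting argument~\cite{Kne29} shows that averaging is optimal up to a bounded error.

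\tableofcontents

\section{Background and definitions}

\subsection{Shrinking a decomposition}

The decomposition of a defining tree is upper semicontinuous, so $S^3/\mcD$ is a compact metrisable space. The components of $\bigcap X_m$ are the intersections of the $H_v$ along infinite branches. K\"onig's lemma therefore gives the following fact. If a continuous map from $S^3$ to a metric space takes every element of $\mcD$ to a set of diameter less than $\eps$, then it does the same to every $H_v$ of sufficiently large depth.

\begin{thm}[Bing's criterion {\cite[Section~5]{Dav86}}]\label{T:bing}
The decomposition $\mcD$ is shrinkable if and only if for every $\eps>0$ there is a homeomorphism $f$ of $S^3$ with $d(\pi f,\pi)<\eps$ and $\diam f(\Delta)<\eps$ for all $\Delta\in\mcD$.
\end{thm}

We also use the following consequence of the deformation theorem of Edwards and Kirby~\cite[Theorem~5.1]{EK71}. Let $U\subset S^3$ be an open neighbourhood of a compact set $C$, and let $\eta>0$. Then every homeomorphism of $S^3$ which is close enough to the identity on $U$ is within $\eta$ of a homeomorphism which is the identity on~$C$.

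\subsection{Interlacing discs in a handlebody}

\begin{defi}
An \emph{interlacing} of a handlebody $H$ is a finite family $S$ of disjoint properly embedded discs, each labelled $A$ or $B$. Along a loop $\gamma$ transverse to $S$ the label changes an even number of times. We denote this number by $2\,i(\gamma,S)$.

Write $H$ as a $0$-handle with $g$ one-handles. For $k\in\N_0^g$, the \emph{standard interlacing} $S(k)$ has $2k_i+1$ parallel cocores in the $i$th handle, labelled $A,B,A,\dots,B,A$.
\end{defi}

\begin{defi}
An interlacing of $H_v$ is \emph{$p$-resolved} if no handlebody $p$ generations below $H_v$ meets both an $A$ disc and a $B$ disc. It is \emph{$p$-resolvable} if it is isotopic in $H_v$ to a $p$-resolved interlacing, and \emph{resolvable} if this holds for some $p$. Having fixed a handle structure on each $H_v$, we call $k$ ($p$-)resolvable at $v$ if $S(k)$ is.
\end{defi}

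Interlacings with the same labelled boundary are isotopic, since handlebodies are irreducible. A resolving isotopy can be undone in a collar, so we may take it to fix $\partial H_v$. An interlacing stays $p$-resolvable if we increase $p$, delete discs, or add a parallel copy of a disc with the same label. If $S$ meets the children of $H_v$ only in discs, and these form $p$-resolvable interlacings of the children, then $S$ is $(p+1)$-resolvable. We use these observations without further comment.

\begin{thm}\label{T:resolve}
The decomposition of a defining tree is shrinkable if and only if every $k$ is resolvable at every vertex.
\end{thm}

\begin{proof}
Suppose that $\mcD$ is shrinkable. Let $S$ be an interlacing of $H_v$ whose $A$ discs are at distance at least $\delta>0$ from its $B$ discs. Choose a bicollar $U$ of $\partial H_v$ whose closure misses $\bigcap X_m$. The points of $\overline U$ are elements of $\mcD$, so by compactness the homeomorphisms of Theorem~\ref{T:bing} tend to the identity uniformly on $U$ as $\eps\to0$. By the Edwards--Kirby theorem there is a homeomorphism $f$, equal to the identity near $\partial H_v$, with $\diam f(\Delta)<\delta$ for all $\Delta$. It preserves $H_v$. For some $p$ we have $\diam f(H_u)<\delta$ whenever $u$ is $p$ generations below $v$. By approximation~\cite{Moi77} we may take $f$ to be piecewise linear. Then $f^{-1}(S)$ is $p$-resolved and has the same boundary as~$S$.

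Conversely, given $\eps$, choose $m$ with $\diam\pi(H_v)<\eps$ for all $v$ of depth $m$. Fix such a $v$, and let $H'$ be $H_v$ with a thin collar removed. Let $f$ be a homeomorphism of $H_v$, fixed on the boundary, which squeezes $H'$ onto a very thin neighbourhood of its core graph. Take all entries of $k$ large, and space the discs of $S(k)\subset H'$ evenly. Then every connected subset of $H'$ which misses all the $A$ discs, or all the $B$ discs, has image of diameter less than $\eps$. As $k$ is resolvable, a homeomorphism $f'$ supported in $H'$ takes every sufficiently deep $H_u\subset H'$ to such a subset. The maps $ff'$, for all $v$ of depth $m$, extend by the identity to a homeomorphism as in Theorem~\ref{T:bing}.
\end{proof}

\subsection{Interlacing discs in a solid torus}

A \emph{$k$-interlacing} of a solid torus consists of $2k$ disjoint meridional discs with alternating labels. For $k\ge1$ it cuts the solid torus into $2k$ \emph{slabs}. A family of disjoint labelled meridional discs, with $2k$ changes of label in its cyclic order, is $p$-resolvable exactly when $k$ is.

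For a link $L$, let $\mcR_L(k)\subset\N_0^n$ be the set of vectors $(i(L_j,S))_j$, where $S$ runs over the $k$-interlacings transverse to $L$. The disc replicating function of~\cite{KP14} is
\[
D_L(k)=\min\{\max\nolimits_jk_j\mid(k_j)\in\mcR_L(k)\}.
\]
A resolved interlacing may meet the intermediate tori in planar surfaces other than discs. The next proposition deals with this. It takes the place of the Technical Lemma of~\cite{AS89} and of \cite[Lemma~2.11]{KP14}.

\begin{prop}\label{P:step}
In a toroidal tree, $k$ is $(p+1)$-resolvable at $v$ if and only if there is $(k_j)\in\mcR_{L^v}(k)$ such that each $k_j$ is $p$-resolvable at $v_j$.
\end{prop}

\begin{proof}
For the `if' direction, isotope the children to thin neighbourhoods of their cores. The converse is clear for $p=0$, so let $p\ge1$. Put $F=\bigcup_j\partial H_{v_j}$. Among the $(p+1)$-resolved $k$-interlacings transverse to $F$, choose $S$ so that $S\cap F$ has the fewest circles.

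We first show that all these circles are meridians. None is trivial in $F$, for otherwise we could compress $S$ along an innermost disc in $F$ and discard the resulting sphere. Suppose that $S$ meets the boundary of a child $T$ in circles which are not meridians. One of them is innermost in $S$, and bounds a disc outside $T$. Hence they are longitudes. An isotopy supported near $T$ carries $T$ onto a thin neighbourhood of a longitude in $\partial T\setminus S$. Its inverse moves $S$ off $T$ and changes nothing near the other children. This contradicts minimality.

Let $W$ be the exterior of the children in $H_v$. Cap off the components of $S\cap W$ with disjoint standard meridional discs of the children. The components which meet $\partial H_v$ become a $k$-interlacing $S'$, and the others become disjoint spheres. Put $k_j=i(L^v_j,S')$, and call the circles of $S'\cap F$ \emph{outer}. The outer circles $c$ bound pairwise disjoint discs $E_c\subset S$.

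Fix a child $T=H_{v_j}$ with $k_j\ge1$, and attach an abstract collar to form $T^+=T\cup(\partial T\times[0,1])$. It suffices to show that the outer circles on $\partial T$, moved to $\partial T^+$, bound a $p$-resolved interlacing of $T^+$.

Let $N\subset\partial T$ be an annulus between consecutive outer circles. We claim that $\operatorname{int}N\times[0,1)$ contains disjoint connected planar surfaces, one for each sphere $\Sigma$ which meets $N$, with boundary $\Sigma\cap N$. The spheres have a dual tree, which we base at the region containing the connected set $S'\cup\partial H_v$. A spanning arc of $N$ which crosses each circle once traces a closed edge path in this tree, starting at the base. Such a path is obtained from the constant path by inserting backtracks. Now take a ball containing a family of spheres with the same nesting, and an unknotted spanning arc which misses them. Realise each insertion by pushing a finger of the arc across a sphere. The arc remains unknotted, so its exterior is $N\times[0,1]$. The punctured spheres which it meets are the required surfaces.

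Let $S^+\subset T^+$ be the union of $S\cap T$, the annuli $c\times[0,1]$ over the outer circles, and the surfaces just constructed for all $N$. Form a graph whose vertices are the components of $S\cap T$ and the new planar surfaces, and whose edges are the circles of $S\cap\partial T$ which are not outer. This graph maps to the dual forest of $F\cap\bigcup_c\operatorname{int}E_c$ in $\bigcup_cE_c$: a new surface goes to the component of $S\cap W$ which gave its sphere. The map is injective on edges, so the graph is a forest. Thus each component of $S^+$ is planar, and lies over a single disc $E_c$. It is either a sphere or a disc bounded by $c\times\{1\}$, and its intersection with $T$ lies in $E_c$. Discard the spheres. The discs, labelled as the $E_c$ are, form a $p$-resolved interlacing of~$T^+$.
\end{proof}

\begin{thm}\label{T:recursion}
The decomposition of an arbitrary toroidal tree fails to be shrinkable if and only if there is $s\colon V\to\N\cup\{\infty\}$, not identically $\infty$, with the following property. If $s(v)<\infty$, then every $(k_j)\in\mcR_{L^v}(s(v))$ has $k_j\ge s(v_j)$ for some $j$.
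\end{thm}

\begin{proof}
Use Theorem~\ref{T:resolve} and Proposition~\ref{P:step}. If $\mcD$ does not shrink, let $s(v)$ be the least integer which is not resolvable at $v$, or $\infty$ if there is none. Conversely, given $s$, induction on $p$ shows that no $k\ge s(v)$ is $p$-resolvable at $v$. The induction starts because only $0$ is $0$-resolvable.
\end{proof}

For a sequence of links, Proposition~\ref{P:step} says that $k$ is $(p+1)$-resolvable at depth $m-1$ exactly when $(D_{L^{m+p}}\circ\dots\circ D_{L^m})(k)=0$. This recovers~\eqref{E:KP}.

\section{Proof of the main theorem}

\begin{thm}\label{T:main}
The decomposition of a toroidal tree of finite type fails to be shrinkable if and only if there is a function $\mu\colon V\to[0,\infty)$, not identically zero, such that
\[
\mu(v)\le\wrap_v(\mu)\ \text{ for all }v\qquad\text{and}\qquad\sum_{v\in V}\big(\mu(v)-\wind_v(\mu)\big)^+<\infty.
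\]
\end{thm}

We need three lemmas about a link $L$ in a solid torus $T$. For a meridional disc $P$ transverse to $L$, put $a(P)=(|P\cap L_j|)_j\in\N_0^n$. Define the \emph{wrapping polyhedron}
\[
\Lambda_L=\operatorname{conv}\{a(P)\}+[0,\infty)^n .
\]
A subset of $\N_0^n$ has finitely many minimal elements, so $\Lambda_L$ is a rational polyhedron, and $\wrap_L(\nu)=\min_{x\in\Lambda_L}\nu\cdot x$. Choose a finite, possibly empty, set $\mcN_L\subset\Q_{\ge0}^n$ with
\[
\Lambda_L=\{x\ge0\mid\nu\cdot x\ge1\text{ for all }\nu\in\mcN_L\}.
\]

\begin{lemma}\label{L:disjoint}
Given meridional discs $P_1,\dots,P_N$, with repetitions allowed, there are pairwise disjoint meridional discs $P'_1,\dots,P'_N$ with $\sum a(P'_i)\le\sum a(P_i)$.
\end{lemma}

\begin{proof}
By induction we may assume that $P_1,\dots,P_{N-1}$ are disjoint. Move $P_N$ near $\partial T$ so that its boundary misses theirs, and put it in general position. We obtain an immersion of $N$ discs whose singular set consists of disjoint double circles which miss $L$. Each double circle has two distinct circles as its preimage. We remove the double circles one at a time, keeping these properties.

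Let $E'$ and $E''$ be the subdiscs of the domain bounded by the two preimages of a double circle. If they are disjoint, exchange them and pull the two corners apart. If $E''\subset E'$, replace $E'$ by $E''$. In both cases we get an immersion of $N$ discs with the same boundaries and fewer double circles. No part of the old surface is used twice, so the number of intersections with each $L_j$ does not increase.
\end{proof}

\begin{lemma}\label{L:upper}
Let $x\in\Lambda_L$ be rational and let $k\in\N$. There is $(k_j)\in\mcR_L(k)$ with $k_j\le kx_j$ for all $j$, and with $k_j<kx_j$ whenever $x_j>w_j$.
\end{lemma}

\begin{proof}
There are discs $P_1,\dots,P_N$ with $\sum a(P_i)\le Nx$. By Lemma~\ref{L:disjoint} we may take them disjoint. Replace each by $2k$ parallel copies. This gives $2kN$ discs, which $L_j$ crosses $c_j\le2kNx_j$ times. Select every $N$th disc in the cyclic order to form a $k$-interlacing $S$, and put $k_j=i(L_j,S)$.

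Each change of label along $L_j$ comes from an arc which crosses a slab of $S$. Such an arc meets the $N-1$ discs inside the slab. Counting its terminal point, it accounts for at least $N$ of the $c_j$ crossings. Hence $2k_jN\le c_j$, and $k_j\le kx_j$.

Suppose that $k_j=kx_j$. Then $c_j=2kNx_j$, each of these arcs accounts for exactly $N$ crossings, and there are no other crossings. So consecutive crossings always lie on different discs, and all crossings have the same sign. This gives $c_j=2kNw_j$, that is, $x_j=w_j$.
\end{proof}

We use normalisation in the following standard form~\cite{Hak61}, \cite[Chapter~3]{Mat07}. In a triangulated solid torus, a family of disjoint meridional discs in general position can be replaced by an isotopic normal family. Each new disc meets the $1$-skeleton in a subset of the points in which the old disc did. The subset is proper if the old disc contained a \emph{return}, that is, an arc in a face with both ends on one edge.

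\begin{lemma}\label{L:lower}
Let $(k_j)\in\mcR_L(k)$, let $\nu\ge0$ and let $c\le\wrap_L(\nu)$. Then
\[
\sum_j\nu_jk_j\ge kc-h_L\big(c-\wind_L(\nu)\big)^+ .
\]
\end{lemma}

\begin{proof}
We may assume that $k\ge1$. Triangulate $T$ with $h_L/3$ tetrahedra and with $L$ in the $1$-skeleton. Deleting letters from a cyclic word does not increase the number of changes, so we may assume that the $k$-interlacing is normal.

Give weight $\nu_j$ to each arc of $L_j$ which crosses a slab from one disc to the other. The total weight is $2\sum\nu_jk_j$. By algebraic intersection numbers, every slab contains weight at least $\wind_L(\nu)\ge c-(c-\wind_L(\nu))^+$.

In each tetrahedron, all but at most six complementary pieces are products between parallel normal discs. So all but at most $2h_L$ slabs consist entirely of such products. A slab of this kind is an $I$-bundle whose $\partial I$-bundle consists of its two discs. It is therefore a product $P\times I$, and it meets $L$ in fibres. It contains weight $\nu\cdot a(P)\ge c$. Sum over the $2k$ slabs.
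\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $e(v)=(\mu(v)-\wind_v(\mu))^+$. As the tree has finite type, we may choose an upper bound $h$ for the $h_{L^v}$, and a common denominator $q$ for the entries of the vectors in all the $\mcN_{L^v}$.

Suppose that $\mu$ exists. We claim that if $k$ is $p$-resolvable at $v$, then
\[
k\mu(v)\le h\sum_{u\ge v}e(u),
\]
where $u$ runs over $v$ and its descendants. If $p=0$, then $k=0$. Otherwise Proposition~\ref{P:step} gives $(k_j)\in\mcR_{L^v}(k)$ with each $k_j$ being $(p-1)$-resolvable at $v_j$. Lemma~\ref{L:lower}, with $c=\mu(v)$, gives $k\mu(v)\le he(v)+\sum_jk_j\mu(v_j)$. The claim follows by induction. Hence large integers are not resolvable at a vertex with $\mu(v)>0$, and $\mcD$ does not shrink by Theorem~\ref{T:resolve}.

Now suppose that $\mcD$ does not shrink, and take $s$ from Theorem~\ref{T:recursion}. With the convention $0\cdot\infty=0$, we claim that whenever $s(v)<\infty$,
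\begin{equation}\label{E:alt}
s(v_j)\le w_js(v)\text{ for some }j,\quad\text{or}\quad\sum_j\nu_js(v_j)<s(v)\text{ for some }\nu\in\mcN_{L^v}.
\end{equation}
If both alternatives fail, they still fail when the infinite values $s(v_j)$ are replaced by large integers. After this replacement, the vector $x=(s(v_j)/s(v))_j$ is a rational point of $\Lambda_{L^v}$ with $x_j>w_j$ for all $j$. Lemma~\ref{L:upper} gives $(k_j)\in\mcR_{L^v}(s(v))$ with $k_j<s(v_j)$ for all $j$, a contradiction.

Choose $v_0$ with $s(v_0)<\infty$ and put $\mu(v_0)=1$. Proceed down the tree. If $\mu(v)>0$ has been defined and $s(v)<\infty$, put $\mu(v_j)=\mu(v)\nu_j$. Here $\nu$ is the $j$th basis vector divided by $w_j$ if the first alternative of \eqref{E:alt} holds, and otherwise is the vector in the second alternative. Children with $\mu(v_j)>0$ again have $s(v_j)<\infty$. Set $\mu=0$ at all remaining vertices.

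In both cases $\wrap_{L^v}(\nu)\ge1$, so $\mu(v)\le\wrap_v(\mu)$. In the first case $e(v)=0$. In the second, $e(v)\le\mu(v)$ and $\sum\nu_js(v_j)\le s(v)-1/q$. Either way,
\[
e(v)/q+\sum_j\mu(v_j)s(v_j)\le\mu(v)s(v).
\]
Summing over any finite number of generations gives $\sum_ve(v)\le q\,s(v_0)$.
\end{proof}

\begin{prop}\label{P:slope}
The number $\lambda_L$ is rational and $\lambda_L\ge\omega_L$. If $\lambda_L=\omega_L$, then $D_L(k)=\lambda_Lk$. Otherwise
\[
\lambda_L(k-h_L)\le D_L(k)\le\lceil\lambda_Lk\rceil-1\quad\text{for all }k\in\N.
\]
\end{prop}

\begin{proof}
By the minimax theorem, $\lambda_L$ is the least $\lambda$ with $(\lambda,\dots,\lambda)\in\Lambda_L$. So it is rational, and it is at least $\omega_L$ because $|P\cap L_j|\ge w_j$. Lemma~\ref{L:upper} at this point gives the upper bounds. For the lower bounds use Lemma~\ref{L:lower} with $c=\lambda_L$ and a maximising $\nu$. If $\lambda_L=w_j$, take $\nu$ to be the $j$th basis vector, so that the error term vanishes.
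\end{proof}

\begin{cor}\label{C:series}
Let $\mcD$ come from a sequence of links with $\lambda_j:=\lambda_{L^j}>0$, and let $J=\{j\mid\lambda_j>\omega_{L^j}\}$. If only finitely many different links occur, then $\mcD$ shrinks if and only if $\sum_{j\in J}(\lambda_1\cdots\lambda_j)^{-1}=\infty$. The pure decomposition of any link $L$ shrinks if and only if $\omega_L=0$ and $\lambda_L\le1$.
\end{cor}

\begin{proof}
Put $k_{m-1}=k$ and $k_j=D_{L^j}(k_{j-1})=\lambda_jk_{j-1}-\delta_j$ for $j\ge m$. Then
\[
\frac{k_p}{\lambda_1\cdots\lambda_p}=\frac{k}{\lambda_1\cdots\lambda_{m-1}}-\sum_{j=m}^p\frac{\delta_j}{\lambda_1\cdots\lambda_j}.
\]
By Proposition~\ref{P:slope}, $\delta_j=0$ for $j\notin J$. For $j\in J$, it lies between two fixed positive constants as long as $k_{j-1}\ge1$. If the series diverges, the $k_p$ cannot all be positive. If it converges, they are all positive once $k$ is large enough. Now apply \eqref{E:KP}. The pure case follows, since $\omega_L$ is an integer, and since $\lambda_L=0$ implies $D_L=0$.
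\end{proof}

\section{Computable wrapping numbers via normal surfaces}\label{S:normal}

The next proof adapts the exchange arguments of Haken~\cite{Hak61} and Jaco and Oertel~\cite{JO84} to arbitrary weights on the edges.

\begin{prop}\label{P:compute}
There is an algorithm which computes $\Lambda_L$ from $L$.
\end{prop}

\begin{proof}
Triangulate $T$ with $L$ in the $1$-skeleton. By a finite search, find a normal meridian $m\subset\partial T$ which meets the $1$-skeleton as few times as possible. Any meridional disc can be given the boundary $m$ by an isotopy near $\partial T$, and normalisation then preserves this boundary. Consider the nonnegative integer solutions of the matching equations whose boundary coordinates are an integer multiple of those of $m$. They form a monoid with a finite, computable set of indecomposable elements. Let $\mathcal P$ be the set of discs with boundary $m$ among these elements.

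Give each edge a positive cost, and let the cost of a surface be the total cost of its intersections with the edges. We claim that a normal disc $P$ of least cost with boundary $m$ lies in $\mathcal P$. This suffices. Indeed, give cost $\nu_j+\eps$ to the edges of $L_j$ and $\eps$ to the others, and let $\eps\to0$. We find that $\wrap_L(\nu)=\min_{P\in\mathcal P}\nu\cdot a(P)$ for all $\nu\ge0$, which determines $\Lambda_L$.

If the claim fails, $P$ is a normal sum $F+G$ with $\partial F=m$ and with $G$ closed and nonempty. As $G$ is orientable and two-sided, four distinct half-sheets meet along each circle of $F\cap G$. Cut $F$ and $G$ along these circles into patches. The patches are also the pieces of the disc $P$ cut along disjoint circles. So each is planar, with one \emph{outer} boundary circle, the one nearest to $m$, and otherwise \emph{inner} ones. Along each circle of $F\cap G$, two outer and two inner circles meet. Consider any regluing which always pairs outer with inner circles. Its component containing $m$ has one more patch than it has gluings, and so is a disc.

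Suppose that the two outer half-sheets are adjacent along every circle of $F\cap G$. Then $F\sqcup G$ is such a regluing, and $F$ contains a disc cheaper than $P$. Otherwise they are opposite along some circle. Make the irregular exchange there and the regular exchange elsewhere. This is again such a regluing. It is embedded and has the same cost as $P$. If it contains a return, then discarding closed components and normalising gives a cheaper disc, which is a contradiction.

To find the return, take the normal arcs to be straight. Let $x$ be a point where the chosen circle meets a face, and let $e$ be an edge of that face on which both arcs through $x$ end. Since $F$ and $G$ are embedded, the triangle spanned by $x$ and $e$ is met only by arcs which end on $e$. Each of these leaves the triangle once. The irregular exchange at $x$ closes two of the exits, so two points of $e$ become joined by an arc.
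\end{proof}

Call a toroidal tree \emph{self-similar} if its vertices have finitely many types, and the type of $v$ determines $(H_v,L^v)$ and the type of each child.

\begin{cor}
Shrinkability is decidable for self-similar toroidal trees, and in particular for patterns of genus one.
\end{cor}

\begin{proof}
By Proposition~\ref{P:step}, the least unresolvable integer at $v$ depends only on the type of $v$. So if $\mcD$ does not shrink, there is a function $s$ of the type, not identically $\infty$, which satisfies \eqref{E:alt}. Conversely, the construction of $\mu$ in the proof of Theorem~\ref{T:main} used only \eqref{E:alt}. The existence of $s$ is a finite disjunction of integer linear programs, which can be written down by Proposition~\ref{P:compute}.
\end{proof}

\section{Examples}

\subsection{Trees of $(n,m)$-links}

An $(n,m)$-link $L$ has all winding numbers zero. For each $j$ there is a meridional disc which meets $L_j$ in $2m$ points and misses the other components. So $\Lambda_L$ contains the simplex $\{x\ge0\mid\sum x_j=2m\}$. By \cite[Proposition~5.1]{KP14} we have $D_L(k)=(\lceil2mk/n\rceil-1)^+$, so $\lambda_L=2m/n$. A point of $\Lambda_L$ with smaller coordinate sum could be averaged with a point of the simplex to give a constant vector with entries less than $2m/n$. Hence there is no such point, and
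\[
\wrap_L(\nu)=2m\min_j\nu_j .
\]
Let $L^v$ be an $(n_v,m_v)$-link, with $n_v$ and $m_v$ bounded. The first condition in Theorem~\ref{T:main} reads $\mu(v_j)\ge\mu(v)/(2m_v)$. Therefore $\mcD$ shrinks if and only if
\[
\sum_{u\ge v}\ \prod_{u'<u}\frac1{2m_{u'}}=\infty\quad\text{for every }v,
\]
where $u'$ runs over the proper ancestors of $u$. In particular, a tree of Bing and Whitehead links, mixed in any way, shrinks if and only if $\sum_{u\ge v}2^{-\operatorname{depth}(u)}$ diverges for every $v$. For sequences this is the theorem of Ancel and Starbird.

\subsection{The finite type hypothesis}

\begin{example}\label{Ex:mazur}
Let $K_1$ be the Mazur pattern. It is a knot in the solid torus with winding number one, wrapping number three and hyperbolic exterior. Its preimage $K_r$ in the $r$-fold cyclic cover is a knot of winding number one with hyperbolic exterior. The wrapping number of $K_r$ is one or three. It is three, since a once-punctured meridional disc would be an essential annulus. Thus all the $K_r$ have the same functions $\wrap$ and $\wind$.

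Cut along a meridional disc which meets $K_1$ three times. Exactly one of the three arcs crosses from one side to the other. Using the lifts of this disc, we find that $D_{K_r}(k)=k$ when $2k\le r$. Also $D_{K_r}(k)\le3k$ for all $k$.

Consider the sequence $K_{r_1},L,K_{r_2},L,\dots$, where $L$ is the Bing link, so that $D_L(k)=(k-1)^+$. If all $r_i=1$, it does not shrink, by Corollary~\ref{C:series}. If $r_i=4^i$, the integer which enters $K_{r_i}$ in \eqref{E:KP} is at most $3^ik$, and so eventually at most $r_i/2$. From then on it drops by one every two steps until it is zero. So this sequence shrinks.
\end{example}

\section{Undecidability for handlebodies of genus two}

\begin{thm}\label{T:undecidable}
For each $g\ge2$, no algorithm decides, given a pattern of genus $g$, whether its pure decomposition is shrinkable.
\end{thm}

We translate shrinkability of certain patterns into a question about convex sets in the plane. We then encode products of matrices in the boundary curve of such a set.

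\subsection{Interlacing lengths}

Let $S$ be an interlacing of $H$, or an interlacing of a larger handlebody which is transverse to $\partial H$. The components of $S\cap H$ are planar, but need not be discs. For $\gamma\in\pi_1(H)$, let $\ell_H(\gamma)$ be the least value of $i(\gamma',S)$ over the loops $\gamma'$ freely homotopic to $\gamma$ in $H$. If $\gamma\subset H'\subset H$, then $\ell_{H'}(\gamma)\ge\ell_H(\gamma)$.

A \emph{chain} in a solid torus is an $(n,1)$-link with $n\ge2$. The linking argument in (2) below is in the spirit of Bing's treatment of the dogbone space~\cite{Bin57}.

\begin{lemma}\label{L:length}\leavevmode
\begin{enumerate}
\item We have $\ell_H(a^m)=|m|\,\ell_H(a)$. If $\ell_H(a)$ and $\ell_H(b)$ are positive, then
\[
\max\{\ell_H(ab),\ell_H(ab^{-1})\}\ge\ell_H(a)+\ell_H(b).
\]
\item Let $b_1,\dots,b_n$ be a chain in a solid torus $U\subset\operatorname{int}H$ with core $a$. Suppose that $b_j\subset H_j$, where the $H_j$ are disjoint handlebodies in $\operatorname{int}H$ with boundaries transverse to $S$. Then $2\ell_H(a)\le\sum_j(\ell_{H_j}(b_j)+1)$.
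\end{enumerate}
\end{lemma}

\begin{proof}
The preimage $\wt S$ of $S\cap H$ cuts the universal cover $\wt H$ into \emph{regions}, whose dual graph is a tree with labelled edges.

(1) Replace each vertex of this tree by an edge of length $\frac12$, attaching the $A$ edges at one end and the $B$ edges at the other. Then collapse the old edges. The group $\pi_1(H)$ acts isometrically on the resulting tree. Crossing a new edge corresponds to a change of label, so $\ell_H$ is the translation length. Both assertions are standard properties of translation lengths on trees~\cite[Section~1]{CM87}.

(2) Assume that $\ell_H(a)>0$. Let $\wt U\cong\R\times D^2$ be the lift of $U$ with stabiliser $\langle a\rangle$. It contains an infinite chain $\wt b_j$, $j\in\Z$, with $\wt b_{j+n}=a\wt b_j$, in which neighbours have linking number $\pm1$. Homotope each $b_j$ in $H_j$ to a loop realising $\ell_{H_j}(b_j)$. Lifting the homotopies gives loops $\beta_j$ in $\wt H$ with $\beta_{j+n}=a\beta_j$.

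We claim that $\beta_j$ and $\beta_{j+1}$ meet a common region. If not, a component $\wt Y$ of $\wt S$ misses them and separates them. Let $\Gamma$ be its stabiliser. It preserves the sides of $\wt Y$. So $Y=\wt Y/\Gamma$ is a compact planar surface which separates the images $\beta,\beta'$ of the two loops in $\widehat H=\wt H/\Gamma$. Elements of $\Gamma$ have length zero, so $\Gamma\cap\langle a\rangle=1$, and $\wt U$ embeds in $\widehat H$. The two homotopies have disjoint tracks. Hence $\beta$ and $\beta'$ are null-homotopic in $\widehat H$ and have linking number $\pm1$ there.

On the other hand, take a singular disc bounded by $\beta$, and keep its part on the side of $Y$ which contains $\beta'$. This is a $2$-chain with boundary in $Y$. Since $Y$ is planar, adding a $2$-chain in $Y$ makes it a relative cycle of $(\widehat H,\partial\widehat H)$. Its intersection number with the null-homologous loop $\beta'$ is zero. This number is the linking number, and the contradiction proves the claim.

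Choose a region $R_j$ which meets $\beta_j$ and $\beta_{j+1}$, with $R_n=aR_0$. Points of $R_{j-1}$ and $R_j$ divide $\beta_j$ into two arcs, one of which has at most $\ell_{H_j}(b_j)$ changes of label. Join these arcs inside the regions and project to $H$. We get a loop homotopic to $a$ with at most $n+\sum\ell_{H_j}(b_j)$ changes.
\end{proof}

\subsection{Patterns from convex sets}

Let $a_i$ denote the loop through the $i$th handle of a handlebody $H$, and put $z(H)=(\ell_H(a_i))_i$. We use three constructions. For each we record a sufficient condition for resolvability, and a lower bound which is valid for every~$S$.

\emph{Substitution by a matrix.} Let $H$ have genus $g$, and let $M$ be a $g'\times g$ matrix over $\N_0$. For every choice of numbers $\eps_{ij}\in\{0,\pm1\}$, take a thin child of genus $g'$. Its $0$-handle lies in that of $H$. Its $i$th handle spells $\prod_ja_j^{\eps_{ij}M_{ij}}$, running straight through the handles of $H$. Several substitutions can be placed disjointly in $H$. In each child, $S(k)$ induces an interlacing obtained from $S(Mk)$ by deleting and duplicating discs. So $k$ is resolvable if, for each matrix $M$ used, $Mk$ is resolvable in its children. By Lemma~\ref{L:length}(1), some child $H'$ belonging to $M$ has
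\[
z(H')\ge Mz(H).
\]

\emph{Bing doubling.} Let $H$ have genus two. In disjoint solid tori along $a_1$ and $a_2$, place chains of two circles $b_i',b_i''$. Each chain has one clasp in the $1$-handle and one in the $0$-handle. Join $b_1'$ to $b_2'$, and $b_1''$ to $b_2''$, by disjoint arcs in the $0$-handle. Thicken to get children $H',H''$ of genus two, whose $0$-handles are the thickened arcs. If $k_i'+k_i''=2k_i-1$, we can slide the discs of $S(k)$ so that $k_i'+1$ of them precede the clasp in the $i$th handle and $k_i''+1$ follow it. So $k$ is resolvable if $k'$ and $k''$ are resolvable in $H'$ and $H''$ and $k'+k''\ge2k-(1,1)$. By Lemma~\ref{L:length}(2),
\[
2z(H)\le z(H')+z(H'')+(2,2).
\]

\emph{A chain.} Let $H$ be a solid torus, and let the children $H_1,\dots,H_n$ form a chain. Distribute the discs of a $k$-interlacing evenly between the clasps. This shows that $k$ is resolvable if $(\lceil2k/n\rceil-1)^+$ is resolvable in every child. By Lemma~\ref{L:length}(2),
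\[
2z(H)\le\sum_j(z(H_j)+1).
\]

A \emph{rule} consists of a polygon $\Pi=\{x\in[0,\infty)^2\mid r_1\cdot x\le q,\ r_2\cdot x\le q\}$, with $r_1,r_2\in\N^2$ and $q\in\N$, together with nonsingular $2\times2$ matrices $M_1,\dots,M_m$ with entries in $2^m\N_0$. A \emph{body} is a compact convex set $K\subset[0,\infty)^2$ such that $0\le x\le x'\in K$ implies $x\in K$. The preimages $M_j^{-1}K$ are taken in $[0,\infty)^2$.

\begin{prop}\label{P:realise}
From a vector $z_*\in\N^2$ and finitely many rules one can construct a pattern of genus two, with pure decomposition $\mcD$, such that the following hold.
\begin{enumerate}
\item If there is a body $K\ni z_*$ with $K\subset\Pi+\sum_jM_j^{-1}K$ for every rule, then $\mcD$ shrinks.
\item If $\mcD$ shrinks, then for each $k\in\N$ there is a finite set $Z\subset\N_0^2$ with the following properties. Some element of $Z$ is at least $kz_*$. For each $z\in Z$ and each rule we have $z\le p+\sum_jy_j+(2,2)$, where $p\in k\Pi$, $y_j\ge0$, and each $M_jy_j$ is at most some element of $Z$.
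\end{enumerate}
\end{prop}

\begin{proof}
In $H$, substitute by the identity matrix once for each rule. In each resulting handlebody $G_0$, proceed as follows, using the data of its rule. For $j=1,\dots,m$, Bing double $G_{j-1}$ to get $G_j'$ and $G_j$. In $G_j'$ substitute by $2^{-j}M_j$. In $G_m$ substitute by the rows $r_1$ and $r_2$ separately, which gives solid tori. In each of these place a chain of $2^{m+1}q$ tori, and in each member of the chain substitute by the column $z_*$. The innermost handlebodies all have genus two. Identify each with $H$, respecting handles. This is the pattern.

(1) Let $\|z\|=\min\{\theta\ge0\mid z\in\theta K\}$. This function is finite and monotone, and $\|z_*\|\le1$. On $\N_0^2$ it takes finitely many values below any bound. We prove by induction on $\theta=\|z\|$ that every $z\in\N_0^2$ is resolvable in $H$. Then $\mcD$ shrinks by Theorem~\ref{T:resolve}.

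The case $\theta=0$ is trivial. For $\theta>0$, fix a rule and write $z=p+\sum y_j$ with $p\in\theta\Pi$, $y_j\ge0$ and $\|M_jy_j\|\le\theta$. Rounding coordinatewise, put
\[
z_j=\Big\lfloor2^j\Big(p+\sum_{i>j}y_i\Big)\Big\rfloor,\qquad z_j'=\big(\lceil2^jy_j\rceil-(1,1)\big)^+ .
\]
Then $z_0=z$ and $z_j'+z_j\ge2z_{j-1}-(1,1)$. So it suffices to resolve $z_j'$ in $G_j'$ and $z_m$ in $G_m$. We have $z_j'\le\rho\,2^jy_j$ for some $\rho<1$. Hence $\|2^{-j}M_jz_j'\|<\theta$, and $z_j'$ is resolvable in $G_j'$ by induction. Also $r_i\cdot z_m\le2^mq\theta$. So it remains to resolve $\lceil\theta\rceil-1$ in each member of the chains. This follows by induction, since $\|(\lceil\theta\rceil-1)z_*\|<\theta$.

(2) By Theorem~\ref{T:resolve}, $S(kz_*)$ is isotopic to an $n$-resolved interlacing $S$ of the root, for some $n$. Make $S$ transverse to the boundaries of all handlebodies down to depth $n$, including the intermediate ones. The root has $z=kz_*$, and the vertices of depth $n$ have $z=0$. Among the vertices of depth at most $n$, choose a deepest $v$ with $z(H_v)\ge kz_*$. Let $Z$ consist of the vectors $z(H_u)$ with $u\ge v$ of depth at most~$n$.

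There is nothing to check for $z=0$. Otherwise let $z=z(H_u)$, and fix a rule. Choose $G_0\subset H_u$ belonging to this rule with $z(G_0)\ge z$. Put $y_j=2^{-j}z(G_j')$ and $p=2^{-m}z(G_m)$. The bound for Bing doubling gives $z\le p+\sum y_j+(2,2)$. The bound for substitution shows that $M_jy_j$ is at most an element of $Z$. Every member of a chain in $G_m$ has $z\le k-1$, since otherwise it would contain a vertex with $z\ge kz_*$ deeper than $v$. So $2r_i\cdot z(G_m)\le2^{m+1}qk$, which says that $p\in k\Pi$.
\end{proof}

The proposition also holds in any genus $g>2$. Start with the projection $\Z^g\to\Z^2$ in place of the identity, and pad the matrices $2^{-j}M_j$ and $z_*$ with zero rows. The extra coordinates then play no part in the proof.

\subsection{Convex sets from products of matrices}

We use the undecidability of the emptiness problem for probabilistic automata, due to Nasu and Honda~\cite{NH69}, in the form which comes from Condon and Lipton~\cite{CL89}; see~\cite[Theorem~1]{Rot24}. Given two stochastic $d\times d$ matrices with entries in $\{0,\frac12,1\}$, it is undecidable whether some product of them has $(1,2)$ entry greater than $\frac12$.

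Let $C_0,C_1$ be twice these matrices. They have entries in $\N_0$ and row sums $2$. Let $\tau\in\{\pm1\}^d$ have its only negative entry in place $2$. For a binary word $w$ of length $|w|$ put $C_w=C_{w_1}\cdots C_{w_{|w|}}$. Then it is undecidable whether
\begin{equation}\label{E:pos}
(C_w\tau)_1\ge0\quad\text{for all words }w.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:undecidable}]
We construct a vector and rules for which the decomposition of Proposition~\ref{P:realise} shrinks if and only if \eqref{E:pos} holds.

\smallskip
\emph{Step 1: a system of inequalities.} Put $N=d+2$ and $Q=240$. For a function $\varphi$ on $[N,2N]$, write $\varphi_i(y)=\varphi(N+i+y)$, where $0\le i\le d+1$ and $y\in[0,1]$. Let $\beta$ be the $C^1$ function which vanishes outside $(\frac13,\frac23)$ and has second derivative $\frac12,-1,\frac12$ on the three thirds of this interval. It is positive on $(\frac13,\frac23)$. Consider the following inequalities, where $1\le i\le d$, the sums run over $1\le l\le d$, and $e\in\{-1,0,\dots,4\}$:
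\begin{align*}
\varphi_0(y)&\le0&&y\in[0,1],\tag{a}\\
\varphi_i(y)&\le Q^{-1}\textstyle\sum_l(C_0)_{il}\,\varphi_l(3y)&&y\in[0,\tfrac13],\tag{b}\\
\varphi_i(y)&\le\tau_i\beta(y)&&y\in[\tfrac13,\tfrac23],\tag{c}\\
\varphi_i(y)&\le Q^{-1}\textstyle\sum_l(C_1)_{il}\,\varphi_l(3y-2)&&y\in[\tfrac23,1],\tag{d}\\
\varphi_{d+1}(y)&\le Q^{-1}\varphi_{d+1}\big(\tfrac{5y-e}2\big)&&y,\tfrac{5y-e}2\in[0,1],\tag{e}\\
\varphi_{d+1}(y)&\le Q^{-1}\varphi_1(2y)&&y\in[0,\tfrac12].\tag{f}
\end{align*}
Split the interval in (c) into thirds, and write each sum in (b) and (d) as two terms with coefficient $Q^{-1}$. Each inequality then has the form
\begin{equation}\label{E:ineq}
\varphi(\xi)\le\psi(\xi)+\sum_{j=1}^mc_j\varphi(\sigma_j\xi)\quad\text{for }\xi\in I,\qquad\sigma_j\xi=a_j\xi-b_j .
\end{equation}
Here $\psi$ is a rational polynomial of degree at most two, with $|\psi'|,|\psi''|\le1$ on $I$.

We add one more term to each inequality. The rational number $\gamma=1+\frac12\psi''-\sum c_ja_j^2$ is at least $\frac14$. Choose $a\in\N$ such that $a/\gamma\in8\N$ and $aI$ has integer endpoints. Subdivide $I$ into intervals of length $1/a$. On each of them, add $\gamma a^{-2}\varphi(\sigma\xi)$ to the right side, where $\sigma$ is the increasing affine map of that interval onto $[N,N+1]$. From now on \eqref{E:ineq} refers to the finite system obtained in this way. Each of its members satisfies
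\[
m\le3,\qquad a_j\ge2,\qquad\sum c_ja_j\le\tfrac14,\qquad\sum c_ja_j^2=1+\tfrac12\psi''.
\]
Also $b_j\ge0$, because $I$ and $\sigma_jI$ lie in $[N,2N]$.

Define $\varphi^*$ as follows. Put $\varphi^*_0=\varphi^*_{d+1}=0$. For $1\le i\le d$, let $\varphi^*_i$ vanish on the middle thirds Cantor set. On the gap whose points have ternary digits beginning $2w_1,\dots,2w_n,1$, put
\[
\varphi_i^*(y)=Q^{-n}(C_w\tau)_i\,\beta(3^ny\bmod1).
\]
There $|(\varphi_i^*)''|\le(18/Q)^n\le1$. So $\varphi^*$ is $C^1$, and its derivative is $1$-Lipschitz and vanishes at the integers. The added terms vanish for $\varphi^*$. It satisfies (a)--(e) with equality, and it satisfies (f) if \eqref{E:pos} holds.

\smallskip
\emph{Step 2: the rules.} Write points of the plane as $(x,t)$. Let $f^0(\xi)=E+\xi^2$, where $E$ is a large integer. Put $\xi_*=2N-1$ and $z_*=(2\xi_*,E-\xi_*^2)$.

Fix an inequality \eqref{E:ineq}, with $I=[\xi_0,\xi_1]$. The function $\alpha=f^0+\psi-\sum c_jf^0\circ\sigma_j$ is affine, by our choice of $\gamma$. Its slope is independent of $E$, and is at least $2N-1-\frac14\cdot4N>0$. Choose $E$ so large that, for all the inequalities, $\alpha(0)\ge8N^2$ and $E>4N^2+4Nb_j$. The rule belonging to \eqref{E:ineq} is
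\begin{gather*}
\Pi=\{(x,t)\ge0\mid t+\xi x\le\alpha(\xi)\text{ for }\xi=\xi_0,\xi_1\},\\
M_j(x,t)=\frac1{c_ja_j}\,(x,\ a_jt+b_jx).
\end{gather*}
The entries of $M_j$ lie in $8\N_0$, by our choice of $Q$ and $a$. If $(x',t')=M_j(x,t)$, then
\begin{equation}\label{E:dual}
t+\xi x=c_j\big(t'+(\sigma_j\xi)x'\big)\quad\text{for all }\xi .
\end{equation}

For a compact set $K$ and $\xi\in\R$, put $f_K(\xi)=\max_{(x,t)\in K}(t+\xi x)$. The vertices of $\Pi$ are the origin, $(0,\alpha(\xi_0))$, $(\alpha',\alpha(0))$ and $(\alpha(\xi_1)/\xi_1,0)$. So $f_\Pi$ is constant on $[0,\xi_0]$, equals $\alpha$ on $I$, and has slope $\alpha(\xi_1)/\xi_1\ge4N$ on $[\xi_1,\infty)$.

\smallskip
\emph{Step 3: if \eqref{E:pos} holds, then $\mcD$ shrinks.} The function $f=f^0+\varphi^*$ is convex on $[N,2N]$, and $f'$ increases from $2N$ to $4N$. Let $K$ be the smallest body which contains the points $(f'(\xi),f(\xi)-\xi f'(\xi))$ for $\xi\in[N,2N]$. Then $z_*\in K$, and $f_K=f$ on $[N,2N]$. The function $f_K$ is constant on $(-\infty,0]$, and has slopes in $[2N,4N]$ on $[0,\infty)$.

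For every $\xi$, the maximum defining $f_K(\xi)$ is attained at a point $(x',t')$ with $x'\le4N$ and $t'\ge E-4N^2\ge b_jx'$. Such a point is the image under $M_j$ of a nonnegative vector. By \eqref{E:dual}, $f_{M_j^{-1}K}=c_jf_K\circ\sigma_j$. Sums of bodies are bodies, and $K\subset K'$ holds for bodies exactly when $f_K\le f_{K'}$ on $[0,\infty)$. So the hypothesis of Proposition~\ref{P:realise}(1) is that
\[
f_K-\sum_jc_jf_K\circ\sigma_j\le f_\Pi\quad\text{on }[0,\infty).
\]
On $I$ this is \eqref{E:ineq} for $\varphi^*$. The left side has slopes between $N$ and $4N$ throughout $[0,\infty)$. By the description of $f_\Pi$, the inequality therefore persists on both sides of $I$. Hence $\mcD$ shrinks.

\smallskip
\emph{Step 4: if $\mcD$ shrinks, then \eqref{E:pos} holds.} Given $k$, take $Z$ from Proposition~\ref{P:realise}(2), and put $\varphi=k^{-1}f_Z-f^0$ on $[N,2N]$. Then $\varphi_{d+1}(0)=\varphi(\xi_*)\ge0$. By \eqref{E:dual}, $\varphi$ satisfies every inequality \eqref{E:ineq} up to an additive error $\eta=(4N+2)/k$.

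The inequalities which come from (a)--(d) cover $[N,2N-1]$ and involve only values on that interval. They hold with equality for $\varphi^*$, and $\sum c_j\le\frac18$. So the maximum $\delta$ of $(\varphi-\varphi^*)^+$ on that interval satisfies $\delta\le\eta+\delta/8$. Hence $\delta\le2\eta$. In particular the added terms are at most $\eta$, and $\varphi$ satisfies (e) and (f) up to an error $2\eta$.

Suppose that $(C_w\tau)_1<0$ for some $w$. Then $\varphi_1^*(2y)<0$ for some dyadic rational $y\in[0,\frac12]$. Every number $y=u/2^n\in[0,1)$ is reached from $0$ by $n$ of the maps in (e), without leaving $[0,1)$. Indeed, for $n\ge1$ there are five consecutive values of $e$ with $2y+e\in[0,5)$. One of them makes $u+2^{n-1}e$ divisible by $5$. The preimage $(2y+e)/5$ is then a multiple of $2^{1-n}$, and we use induction. Applying (e) along this path, and then (f), we get
\[
0\le\varphi_{d+1}(0)\le Q^{-n-1}\varphi_1^*(2y)+(2n+4)\eta .
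\]
Here $y$ and $n$ do not depend on $k$. For large $k$ the right side is negative, which is a contradiction.
\end{proof}

\end{document}
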